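\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Asymptotically best constants for transport distances]{Asymptotically best constants in the central limit theorem for transport distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Rio and Bobkov, the cost $W_p^p$ between a standardized sum of independent random variables and the normal law is at most a constant times the Lyapunov ratio of order $p+2$. For every $p>1$ we determine the best value of this constant as the ratio tends to zero, with no assumption of identical distribution or smoothness. It equals $1/(p+1)$ when $1<p\le4$. We also prove bounds valid for all values of the ratio: the constant is less than $1$ for $1<p\le2$, as conjectured by Dedecker, Merlev\`ede and Rio, and at most $(p-1)^p$ for $p\ge2$. The proofs rest on a version of Stein's method carried out along the graph of the distribution function.
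\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is concerned with the constants in the central limit theorem for the Wasserstein distances $W_p(X,Y):=(\int_0^1|Q_X(u)-Q_Y(u)|^pdu)^{1/p}$, where $Q_X$ is the quantile function of $X$. If $S=\sum_i\xi_i$ is a standardized sum of independent centered variables and $Z$ is standard normal, then
\begin{equation}\label{eq:RB}
W_p^p(S,Z)\le c_p\sum_i\E|\xi_i|^{p+2}.
\end{equation}
This goes back to Esseen \cite{Ess} for $p=1$, and is due to Rio \cite{Rio09} for $1<p\le2$ and to Bobkov \cite{Bob} for $p>2$. Goldstein \cite{Gol} and Tyurin \cite{Tyu} use the \emph{zero-bias transform} to show that $c_1\le1$. The constants obtained for $p>1$ are much larger. For instance, Dedecker, Merlev\`ede and Rio \cite{DMR} use \emph{Lindeberg's method} to obtain $6.825^2$ for $p=2$ and identically distributed summands, and conjecture that the constant in \eqref{eq:RB} is less than $1$. The bound proved in \cite{FSWW} with the \emph{F\"ollmer process} gives $c_2\le16$.

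Normal approximation is mostly used when the right-hand side of \eqref{eq:RB} is small, which raises the problem of the \emph{asymptotically best constant}. For the Berry--Esseen inequality this problem was posed by Kolmogorov and Zolotarev and solved by Chistyakov \cite{Chi}. For transport distances, the results we know of concern i.i.d.\ summands with a fixed law. Zolotarev \cite{Zol} found the value $1/2$ for $p=1$, and the limit of $\sqrt n\,W_p$ is computed in \cite{Rio11} for $1<p\le2$ and in \cite{Bob} under Cram\'er's condition. These limits are not uniform in the law of the summands.

Our main result, Theorem \ref{th:main}, solves the problem for arbitrary independent summands and every $p>1$. We first fix the setting.

\medskip
\noindent\textbf{Assumption.} We have $p>1$. The random variables $\xi_1,\dots,\xi_n$ are independent and centered, with variances $\sigma_i^2>0$ summing to $1$. We put
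\[
S=\sum_{i=1}^n\xi_i,\qquad L=\sum_{i=1}^n\E|\xi_i|^{p+2},
\]
and suppose that $L<\infty$. The variable $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$, and $U$ is uniform on $[-\frac12,\frac12]$ and independent of $(S,Z)$.
\medskip

Let $c_p$ be the supremum of $W_p^p(S,Z)/L$ over all $n$ and all such summands. The asymptotically best constant is
\[
c_p^*=\lim_{\eta\downarrow0}\ \sup\left\{W_p^p(S,Z)/L\ :\ L\le\eta\right\}.
\]

\begin{theorem}[Asymptotically best constants]\label{th:main}
Let $D_p(t)=(\frac{1+t}2)^{p+1}+(\frac{1-t}2)^{p+1}$. For every $p>1$,
\begin{equation}\label{eq:main}
c_p^*=A_p:=\max_{0\le t\le1}\frac{\E\left|U+\frac t6(Z^2-1)\right|^p}{D_p(t)}.
\end{equation}
\end{theorem}

The quotient in \eqref{eq:main} is the limit of $W_p^p/L$ for binomial laws with success probability $(1-t)/2$. Thus no mixture of scales, lattices or rare large jumps is asymptotically worse than the binomial laws.

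\begin{corollary}\label{cor:values}
If $1<p\le4$ then $c_p^*=1/(p+1)$. As $p\to\infty$, $(c_p^*)^{1/p}\sim p/(3e)$.
\end{corollary}

Our method also gives bounds with no restriction on $L$.

\begin{theorem}[Explicit bounds]\label{th:explicit}
We have $c_p<1$ for $1<p\le2$, and $c_p\le(p-1)^p$ for $p\ge2$. In particular
\begin{equation}\label{eq:explicit}
W_p(S,Z)\le\max(1,p-1)\,L^{1/p}.
\end{equation}
\end{theorem}

This proves the conjecture of \cite{DMR} for all $1<p\le2$, without assuming identical distributions. Corollary \ref{cor:values} shows that the conjecture cannot extend to large $p$, and that the linear growth in \eqref{eq:explicit} is optimal. We do not determine $c_p$ itself.

\begin{example}[Weighted sums]
Let $\xi_i=a_iY_i$, where the $Y_i$ are i.i.d.\ and standardized with $\E Y_1^4<\infty$, and $\sum a_i^2=1$. As $\max_i|a_i|\to0$,
\[
W_2^2(S,Z)\le\left(\tfrac13+o(1)\right)\E[Y_1^4]\sum_ia_i^4,
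\]
whatever the arithmetic structure of the weights. For all weights the inequality holds with $1$ in place of $\frac13+o(1)$, to be compared with the constant $16$ from \cite{FSWW}.
\end{example}

\begin{example}[Two signs]
If $n=2$ and $\xi_i=\pm1/\sqrt2$, then $L=1/2$ for $p=2$ and $W_2^2(S,Z)=2-4\sqrt2\,\varphi(\Phi^{-1}(3/4))$. Hence $0.4047<c_2<1$, whereas $c_2^*=1/3$.
\end{example}

The main difficulty in Theorem \ref{th:main} is that an Edgeworth expansion only describes the central quantiles, while $p+2$ moments leave no room to control the extreme ones by H\"older's inequality. We handle them with a function $v$, tailored to the law at hand, which turns the comparison between this law and its zero-bias transform into an exact identity.

Sections \ref{sec:not} and \ref{sec:v} introduce $v$, and Section \ref{sec:comp} relates it to the Gaussian quantiles. We prove \eqref{eq:explicit} in Section \ref{sec:bounds}, treat the extreme quantiles in Section \ref{sec:tails}, and complete the proofs of both theorems in Section \ref{sec:asym}. Section \ref{sec:app} contains two applications. The more computational proofs are collected in Appendix \ref{sec:proofs}.

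\section{Stein's method along the graph of the distribution function}

\subsection{Notations}\label{sec:not}

Let $X$ have mean $0$, variance $1$ and finite support $x_0<\dots<x_\ell$, with distribution function $F$ and quantile function $Q$. Its zero-bias transform $X^*$ \cite{GR} is characterized by $\E[Xf(X)]=\E[f'(X^*)]$. It has density $\E[X\one_{X>x}]$, and its distribution function $F^*$ satisfies $1-F^*(x)=\E[X(X-x)_+]$.

Let $\Gamma$ be the graph of $F$ with the jumps filled in. This is a staircase in the $(x,u)$-plane, oriented from $(x_0,0)$ to $(x_\ell,1)$. On $\Gamma$ we define
\[
z=\Phi^{-1}(u),\quad s=F^*(x),\quad I=\int_u^1Q,\quad v=\frac{s-u}I,\quad\theta=1-xv.
\]
Note that $I>0$ except at the two endpoints, where it vanishes. Integrals are taken along $\Gamma$ unless a variable of integration indicates otherwise. The probability measures $du$ and $ds$ live on the vertical and horizontal segments respectively, and $W_p^p(X,Z)=\int|x-z|^pdu$. On horizontal segments $v$ is a function of $x$, written $v(x)$.

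Finite support is no restriction for sums. Replace each $\xi_i$ by its conditional expectations along increasing finite $\sigma$-fields generating $\sigma(\xi_i)$, and standardize. The resulting sums converge to $S$ in $L^p$, and their Lyapunov ratios converge to $L$.

\subsection{The function $v$}\label{sec:v}

\begin{lemma}\label{lem:v}
The product $I\theta=:N(x)$ depends on $x$ only. It is positive on $(x_0,x_\ell)$, vanishes at $x_0$ and $x_\ell$, and satisfies $N(x)\ge x(1-s)$. In particular $\theta\ge0$ and $v$ is bounded. For $G\in C^1(\R)$,
\begin{equation}\label{eq:dG}
d\big(I\,G(v)\big)=G'(v)\,ds-\big(xG(v)+\theta G'(v)\big)du,
\end{equation}
and consequently
\begin{equation}\label{eq:J}
J_p(X):=(p+1)\int|v|^pds=\int|v|^p(1+p\theta)\,du.
\end{equation}
\end{lemma}

\begin{proof}
On $\Gamma$ we have $I=x(1-u)+\E(X-x)_+$. Hence
\[
I\theta=\E(X-x)_++x(1-s)=\E[(X-x)_+(1+xX)]=\E[(x-X)_+(1+xX)],
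\]
where the last equality uses $\E[(X-x)(1+xX)]=0$. The last two expressions give the sign of $N$ for $x\ge0$ and for $x\le0$ respectively. It follows that $v=1/x$ on the two extreme vertical segments, so $v$ is bounded. Along $\Gamma$,
\begin{equation}\label{eq:dyn}
dI=-x\,du,\qquad ds=I\,dx,\qquad I\,dv=I\,dx-\theta\,du,
\end{equation}
which gives \eqref{eq:dG}. Integrating with $G(t)=t|t|^p$ gives \eqref{eq:J}.
\end{proof}

Integration by parts shows that, for smooth $f$,
\begin{equation}\label{eq:exact}
\E f(X)=\E[f(X^*)+v(X^*)f'(X^*)].
\end{equation}
To identify $v$ for a sum we use the following construction from \cite{GR}. Choose an index $J$ with $\PP[J=i]=\sigma_i^2$. Given $J=i$, take three independent objects: the sum $S^\circ=S-\xi_i$; a pair $(\zeta,\zeta')$ with density $(\zeta-\zeta')^2/(2\sigma_i^2)$ with respect to the law of two independent copies of $\xi_i$; and $\lambda$ uniform on $[0,1]$. With $\xi^*=\lambda\zeta+(1-\lambda)\zeta'$, the variable $S^*=S^\circ+\xi^*$ has the zero-bias law of $S$. We add the mirror point $\xi^\dagger=\zeta+\zeta'-\xi^*$. It has the same law as $\xi^*$, so
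\begin{equation}\label{eq:mom}
\E|\xi^\dagger|^p=\E|\xi^*|^p=\frac L{p+1},\qquad\E\xi^\dagger=\frac12\sum_i\E\xi_i^3.
\end{equation}

\begin{lemma}\label{lem:sum}
For bounded smooth $f$ with bounded derivative,
\begin{equation}\label{eq:mirror}
\E f(S)=\E[f(S^*)-\xi^\dagger f'(S^*)].
\end{equation}
If $X=S$ has finite support, then $v(S^*)=-\E[\xi^\dagger\mid S^*]$ and $J_p(S)\le L$.
\end{lemma}

\begin{proof}
Conditioning on $J$ and $S^\circ$ reduces \eqref{eq:mirror} to one summand $\xi$, of variance $\sigma^2$. If $\xi'$ is an independent copy, then
\[
\int_{\xi'}^\xi\big(f(t)-(\xi+\xi'-t)f'(t)\big)dt=\xi f(\xi')-\xi'f(\xi).
\]
Multiply by $(\xi-\xi')/(2\sigma^2)$ and take expectations. The left side becomes $\E[f(\xi^*)-\xi^\dagger f'(\xi^*)]$ and the right side becomes $\E f(\xi)$. Comparing \eqref{eq:mirror} with \eqref{eq:exact} gives the formula for $v$. The last claim follows from Jensen's inequality and \eqref{eq:mom}.
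\end{proof}

\subsection{Comparison with the Gaussian quantiles}\label{sec:comp}

For the moment regard $(x,u,I,v)\in\R\times(0,1)\times(0,\infty)\times\R$ as free variables, and put $z=\Phi^{-1}(u)$ and
\[
r=\frac I{\varphi(z)},\qquad y=x-v-z,\qquad w=\frac xr-v-z.
\]
Let $\psi\ge0$ be a convex $C^2$ function of polynomial growth with $\psi(0)=0$. Define
\[
\Pi(x,u,I,v)=\frac Ix\big(\psi(y)-\psi(w)\big)=(I-\varphi(z))\int_0^1\psi'\big(w+t(y-w)\big)dt
\]
and, extending by continuity to $x=0$,
\[
\alpha=\frac{\psi'(y)-\psi'(w)}x,\qquad\beta=\frac{\psi(y)-\psi(w)-(y-w)\psi'(w)}{x^2}.
\]
Set $R=(r-1)\alpha+w\psi'(w)-\psi(w)$. Since $y-w=x(1-1/r)$, convexity gives
\begin{equation}\label{eq:R}
\beta\ge0,\qquad R\ge\frac{(r-1)^2}r\int_0^1\psi''\big(w+t(y-w)\big)dt\ge0.
\end{equation}
The next identity is checked in Appendix \ref{sec:proofs}.

\begin{lemma}\label{lem:Pi}
With $\omega_1=dI+x\,du$ and $\omega_2=d(u+Iv)-I\,dx$,
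\begin{equation}\label{eq:dPi}
d\Pi=-\big(\psi(y)+v\psi'(y)+R\big)du-I\beta\,dx+\big(v\alpha+x\beta+\psi'(w)\big)\omega_1-\alpha\,\omega_2.
\end{equation}
Moreover $\Pi\to0$ as $u\to0$ or $u\to1$, provided $x$, $v$ and $\log\frac I{u(1-u)}$ stay bounded.
\end{lemma}

\begin{proposition}\label{prop:comp}
Along $\Gamma$,
\begin{equation}\label{eq:comp}
\int\big(|y|^p+pv\,y|y|^{p-2}\big)du\le0.
\end{equation}
The same integral over the part of $\Gamma$ beyond a point with $x>0$ and $u<1$ is at most the value of $I|y|^p/x$ at that point.
\end{proposition}

\begin{proof}
By \eqref{eq:dyn}, $\omega_1$ and $\omega_2$ vanish along $\Gamma$, so $d\Pi\le-(\psi(y)+v\psi'(y))du$. Also $\Pi$ tends to $0$ at both endpoints, and $\Pi\le I\psi(y)/x$ when $x>0$. Integrate with $\psi(t)=(t^2+\eta^2)^{p/2}-\eta^p$ and let $\eta\to0$.
\end{proof}

For $p<2$ we need a refinement. As in \cite{DMR}, we decompose the cost using the functions $\psi_a(t)=t^2$ for $|t|\le a$ and $\psi_a(t)=2a|t|-a^2$ for $|t|>a$. The proof is in Appendix \ref{sec:proofs}.

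\begin{proposition}\label{prop:huber}
Let $\mu=\max(|v|,|y|,|w|)$. For every $a>0$,
\[
\int\psi_a(x-z)\,du+2\int_{\mu<a}\frac{(r-1)^2}r\,du\le\int\big(\psi_a(v)+v\psi_a'(v)\big)ds.
\]
\end{proposition}

\subsection{The explicit bounds}\label{sec:bounds}

By Lemma \ref{lem:sum}, the following result implies \eqref{eq:explicit}.

\begin{theorem}\label{th:abstract}
We have $W_p(X,Z)\le\max(1,p-1)\,J_p(X)^{1/p}$. If $p\le2$, then
\begin{equation}\label{eq:slack}
W_p^p(X,Z)+p(p-1)\int\mu^{p-2}\frac{(r-1)^2}r\,du\le J_p(X).
\end{equation}
\end{theorem}

\begin{proof}
For $p<2$ we have $|t|^p=\frac12p(p-1)(2-p)\int_0^\infty\psi_a(t)a^{p-3}da$. Integrating Proposition \ref{prop:huber} against the same measure gives \eqref{eq:slack}. For $p=2$, let $a\to\infty$.

Let $p>2$. Burkholder's pointwise inequality \cite{Bur} states that, for $a,b\ge0$,
\[
a^p-(p-1)^pb^p\le p(1-1/p)^{p-1}\big(a-(p-1)b\big)(a+b)^{p-1}.
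\]
We apply it with $a=|y+v|=|x-z|$ and $b=|v|$, and claim that
\[
\big(a-(p-1)b\big)(a+b)^{p-1}\le|y|^p+pv\,y|y|^{p-2}.
\]
This is clear for $y=0$, so by homogeneity take $y=1$. For $-1\le v\le0$ there is equality. For $v\ge0$ the left side is $(1-(p-2)v)(1+2v)^{p-1}$, which is concave with tangent $1+pv$ at $0$. For $v=-t<-1$ it is $-(1+(p-2)t)(2t-1)^{p-1}\le1-pt$. The claim and \eqref{eq:comp} give $\int|x-z|^pdu\le(p-1)^p\int|v|^pdu$, and we conclude by \eqref{eq:J}.
\end{proof}

\subsection{About the extreme quantiles}\label{sec:tails}

\begin{proposition}\label{prop:tails}
Along any sequence of sums with $L\to0$,
\[
\lim_{K\to\infty}\limsup\ \frac1L\int_{\{|\Phi^{-1}(u)|>K\}}|Q_S(u)-\Phi^{-1}(u)|^pdu=0.
\]
\end{proposition}

\begin{proof}
By the approximation in Section \ref{sec:not} we may suppose that each sum has finite support. By symmetry it suffices to treat the upper tail. Let $K\ge1$ and $q=\min(1,p-1)$, and let $C$ denote constants depending on $p$ only. We bound the two terms of $x-z=v+y$ in turn.

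Let $G$ be odd with $G'(t)=\min(|t|^p,1)$. At points with $x\ge1$ we have $v\le1$, because $\theta\ge0$. At such points
\[
G(v)\le G'(v),\qquad xG(v)+\theta G'(v)\ge G'(v)/(p+1).
\]
Indeed, $xG(v)+\theta G'(v)$ equals $v^p(1+p\theta)/(p+1)$ if $v\ge0$, and $G'(v)+x(|v|G'(v)-|G(v)|)$ if $v<0$. Let $\chi(x)=\min((x-K)_+,1)$. Integrating $d(\chi IG(v))$ with the help of \eqref{eq:dG} gives
\[
\int_{x>K+1}G'(v)\,du\le2(p+1)\int_{x>K}G'(v)\,ds.
\]
The convex function $k$ equal to $|t|^p$ on $[-1,1]$ and to $p|t|-p+1$ elsewhere satisfies $G'(t)\le k(t)\le\min(|t|^p,p|t|)$. By Lemma \ref{lem:sum} and Jensen's inequality,
\begin{align*}
\int_{x>K}G'(v)\,ds\le\E[k(\xi^\dagger)\one_{S^*>K}]
&\le\E[|\xi^\dagger|^p\one_{S^\circ>K/2}]+p\,\E[|\xi^\dagger|\one_{\xi^*>K/2}]\\
&\le\big(4K^{-2}+p(2/K)^{p-1}\big)\frac L{p+1}.
\end{align*}
Here we used Chebyshev's inequality given $J$ for the first term, H\"older's inequality for the second, and \eqref{eq:mom}. If $x>K+1$ and $|v|>1$, then $v<-1$ and $\theta>K$. By \eqref{eq:J}, these points contribute at most $L/K$ to $\int|v|^pdu$. Altogether
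\begin{equation}\label{eq:vtail}
\int_{x>K+1}|v|^pdu\le CK^{-q}L.
\end{equation}

By \eqref{eq:explicit} and \eqref{eq:J}, $\int|y|^pdu\le CL$. Since $du=\varphi(z)dz$, there is a point of $\Gamma$ with $z=z_0\in[K+2,K+3]$ at which $\varphi(z)|y|^p\le CL$. As $W_p(S,Z)\to0$, both $x-z$ and $I-\varphi(z)$ tend to $0$ uniformly for bounded $z$. So eventually $x>K+1$ and $I\le2\varphi(z)$ at that point, and Proposition \ref{prop:comp} yields
\[
\int_{z>z_0}|y|^pdu\le\frac{CL}K+p\int_{z>z_0}|v||y|^{p-1}du.
\]
By Young's inequality and \eqref{eq:vtail}, the left side is at most $CK^{-q}L$. Hence $\int_{z>K+3}|x-z|^pdu\le CK^{-q}L$ eventually.
\end{proof}

\subsection{The asymptotically best constants}\label{sec:asym}

Consider a sequence of sums, indexed by $j$, with $\eps:=L^{1/p}\to0$. We mostly omit the index. Every centered law is a mixture of centered laws with at most two atoms. We may therefore assume that, given independent pairs $(G_i,T_i)\in[0,\infty)\times(-1,1)$, the $\xi_i$ are independent and take the values $G_i(T_i\pm1)/2$ with probabilities $(1\mp T_i)/2$. Define a probability measure on $[0,\infty)\times[-1,1]$ by
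\[
\int f\,d\nu_j=\sum_i\E\left[\tfrac14G_i^2(1-T_i^2)\,f(G_i/\eps,T_i)\right].
\]
Computing the moments of two-point laws gives
\[
\int g^pD_p(t)\,d\nu_j(g,t)=1,\qquad\sum_i\E\xi_i^3=\eps\int gt\,d\nu_j(g,t).
\]
Since $D_p\ge2^{-p}$, the sequence $(\nu_j)$ is tight. Pass to a subsequence with weak limit $\nu$. Then $\int g^pD_p(t)\,d\nu\le1$ and, because $p>1$,
\[
\int gt\,d\nu_j\to\kappa:=\int gt\,d\nu.
\]
Let $h\ge0$ be the smallest value of $g$ on the support of $\nu$. The number $\eps h$ plays the part of the lattice span in the i.i.d.\ arguments of \cite{Ess,Rio11}, although $S$ need not be a lattice variable. The next lemma is proved in Appendix \ref{sec:proofs}.

\begin{lemma}\label{lem:edge}
Along this subsequence, uniformly in $x\in\R$,
\[
\PP[S+\eps hU\le x]=\Phi(x)-\frac{\eps\kappa}6(x^2-1)\varphi(x)+o(\eps).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Start from any sequence with $L\to0$ and pass to a subsequence as above. Let $\tilde S=S+\eps hU$. By Lemma \ref{lem:edge}, locally uniformly in $z$,
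\[
Q_{\tilde S}(\Phi(z))=z+\frac{\eps\kappa}6(z^2-1)+o(\eps).
\]
The variable $\tilde S$ is a sum of independent variables. Standardizing it changes it by $O(\eps^2)$ in $L^p$ and gives a Lyapunov ratio $L(1+o(1))$. By Proposition \ref{prop:tails}, the expansion therefore holds in $L^p(\varphi(z)dz)$. Let $\tilde Z$ be a standard normal variable with $\tilde S=Q_{\tilde S}(\Phi(\tilde Z))$. Then
\[
\left\|\frac{S-\tilde Z}\eps+hU-\frac\kappa6(\tilde Z^2-1)\right\|_p\to0.
\]
Since $\tilde Z-S\to0$ in probability and $U$ is independent of $S$, the pair $(U,\tilde Z)$ converges in law to $(U,Z)$. Its marginals are fixed and $U$ is symmetric, so
\begin{equation}\label{eq:limit}
\frac{W_p^p(S,Z)}L\le\frac{\E|S-\tilde Z|^p}L\to\E\left|hU+\frac\kappa6(Z^2-1)\right|^p.
\end{equation}
For each real $c$, the map $g\mapsto\E|gU+c|^p$ is even and convex, hence nondecreasing on $[0,\infty)$. By Jensen's inequality and the definition of $h$, the limit in \eqref{eq:limit} is thus at most
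\[
\int\E\left|gU+\frac{gt}6(Z^2-1)\right|^pd\nu\le A_p\int g^pD_p(t)\,d\nu\le A_p,
\]
where we used that the quotient in \eqref{eq:main} is even in $t$. This proves $c_p^*\le A_p$.

Conversely, fix $t\in[0,1)$, take $n$ i.i.d.\ two-point summands with $T_i=t$, and let $n\to\infty$. Every $\nu_j$ is the point mass at $(h,t)$, where $h^pD_p(t)=1$, and $S$ lives on a lattice of span $\eps h$. Hence $S$ is a nondecreasing function of $\tilde S$, and so of $\tilde Z$, and the inequality in \eqref{eq:limit} is an equality. As $\kappa=ht$, the limit is the quotient in \eqref{eq:main}. By continuity at $t=1$, we get $c_p^*\ge A_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Given \eqref{eq:explicit}, it remains to exclude $c_p=1$ for $1<p\le2$. Suppose that $W_p^p(S,Z)/L\to1$ along a sequence of finitely supported sums. Since $W_p\le W_2\le\sqrt2$, the ratio $L$ is bounded, and the integral in \eqref{eq:slack} tends to $0$. The function $B=|v|+|x|+|z|$ is bounded in $L^1(du)$, and $\mu\le B(1+1/r)$. Therefore
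\[
\int B^{p-2}\frac{(r-1)^2}{r+1}\,du\to0,
\]
and $r\to1$ in measure. The concave functions $u\mapsto I$ thus converge to $\varphi\circ\Phi^{-1}$, and so do their derivatives, that is, $Q_S\to\Phi^{-1}$. All variances equal $1$, so $W_2(S,Z)\to0$, and hence $L\to0$. This contradicts $c_p^*=1/(p+1)$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Quantile coupling for bounded summands}

One coupling is optimal for all $p$, so the linear growth in \eqref{eq:explicit} yields an exponential bound.

\begin{proposition}
Suppose that $|\xi_i|\le\delta$ for all $i$, and let $S=Q_S(\Phi(Z))$. For $t\ge e$,
\[
\PP[|S-Z|\ge t\delta]\le e^{-1-t/e}.
\]
\end{proposition}

\begin{proof}
We have $L\le\delta^p$, so $\|S-Z\|_p\le(p-1)\delta$ for $p\ge2$. Apply Markov's inequality with $p=1+t/e$.
\end{proof}

\subsection{Lattice laws}

Theorem \ref{th:abstract} does not require independence. For a discrete variable $X$, Germain and Swan \cite{GS} introduce weights $\pi_i$ for which a mixture of forward and backward differences satisfies the normal Stein identity exactly. In our notation these weights are
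\[
\pi_i=\frac{F(x_i)-F^*(x_i)}{\PP[X=x_i]},
\]
so they encode the values of $v$ at the atoms. They prove that $W_1(X,Z)\le\delta$ if the support has constant mesh $\delta$ and all the weights lie in $[0,1]$. The same hypothesis controls every $W_p$.

\begin{proposition}
If $x_{i+1}-x_i=\delta$ and $0\le\pi_i\le1$ for all $i$, then $W_p(X,Z)\le\max(1,p-1)\,\delta$.
\end{proposition}

\begin{proof}
On each horizontal segment, $v$ increases with slope $1$ from some $-a\le0$ to some $b\ge0$, with $a+b=\delta$. The segment has $ds$-mass $I\delta$ and contributes $I(a^{p+1}+b^{p+1})\le I\delta^{p+1}$ to $J_p(X)$. Hence $J_p(X)\le\delta^p$, and Theorem \ref{th:abstract} applies.
\end{proof}

\begin{example}
For the standardized hypergeometric laws considered in \cite[Section 2.4]{GS}, the weights lie in $[0,1]$. If $\sigma^2$ is the variance before standardization, we obtain $W_2(X,Z)\le1/\sigma$.
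\end{example}

\appendix

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:Pi}]
Using $dz=du/\varphi(z)$ and $d\varphi(z)=-z\,du$, we find
\[
\partial_x\Pi=I(\alpha-\beta),\quad\partial_v\Pi=-I\alpha,\quad\partial_I\Pi=x\beta+\psi'(w),\quad\partial_u\Pi=-r\alpha+z\psi'(w).
\]
Substitute $dI=-x\,du+\omega_1$ and $I\,dv=I\,dx-(1-xv)du-v\omega_1+\omega_2$. The coefficients of $dx$, $\omega_1$ and $\omega_2$ are then those in \eqref{eq:dPi}. The coefficient of $du$ is
\[
(1-r)\alpha-xv\alpha-x^2\beta-(x-z)\psi'(w),
\]
which equals $-(\psi(y)+v\psi'(y)+R)$ because $x-z=y+v$.

For the last claim, recall that $\varphi(z)\le Cu(1-u)(1+|z|)$. Under the stated conditions, $|y|+|w|\le C(1+|z|)$. So $|\Pi|$ is at most $u(1-u)$ times a polynomial in $|z|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:huber}]
Write $\Psi(t)=\psi_a(t)+t\psi_a'(t)$. This equals $3t^2$ for $|t|\le a$ and $4a|t|-a^2$ otherwise. Let $\psi$ be an even mollification of $\psi_a$, shifted so that $\psi(0)=0$. Then $0\le\psi''\le2$ and $|\psi'|\le2a$. The bounds on $\psi''$ imply the standard inequalities
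\begin{equation}\label{eq:smooth}
\psi(y+v)\le\psi(y)+v\psi'(y)+v^2,\qquad\beta\ge\alpha^2/4.
\end{equation}
We construct a continuous, piecewise $C^1$ function $H$ on $\Gamma$ that tends to $0$ at both endpoints and satisfies
\begin{equation}\label{eq:dH}
dH\le-\big(\psi(x-z)+R\one_{|v|\le a}\big)du+\Psi(v)\,ds.
\end{equation}
The proposition follows by integrating \eqref{eq:dH}, using \eqref{eq:R}, and removing the mollification by Fatou's lemma. By \eqref{eq:dyn}, $v$ is monotone on each segment, so the two cases below split $\Gamma$ into finitely many arcs.

\emph{The case $|v|\le a$.} Put $H=\Pi+Iv^3$. By \eqref{eq:dG}, $d(Iv^3)=3v^2ds-v^2(1+2\theta)du$. Together with \eqref{eq:dPi} and \eqref{eq:smooth}, this gives \eqref{eq:dH}.

\emph{The case $|v|>a$.} Let $b=a\operatorname{sgn}v$. Since $xv\le1$, we have $1-bx>0$. Put
\[
m=\frac{v-b}{1-bx},\qquad\hat u=u+mI,\qquad\hat I=I-x(\hat u-u).
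\]
Then $bm>0$ and
\[
\hat I=\frac{N(x)}{1-bx},\qquad\hat u+b\hat I=s.
\]
So $\hat u$ lies between $u$ and $s$, and $\hat u$ and $\hat I$ are constant on vertical arcs. Define
\[
H=\int_u^{\hat u}\psi\big(x-\Phi^{-1}(t)\big)dt+\Pi(x,\hat u,\hat I,b)+b^3\hat I+2b^2\hat I(v-b),
\]
where the term $\Pi$ is read as $0$ on the two extreme segments, on which $\hat I=0$. The two definitions of $H$ agree when $|v|=a$.

We check continuity at the last corner when $1/x_\ell>a$; the first corner is symmetric. As $x\uparrow x_\ell$ we have $\hat I\to0$ and $\hat I\ge N(x)\ge x(1-s)$. Hence $a\hat I\le1-\hat u\le(a+1/x)\hat I$, and the term $\Pi$ tends to $0$ by Lemma \ref{lem:Pi}. In both cases $H\to0$ at the endpoints of $\Gamma$.

On a vertical arc, $dH=-\psi(x-z)du+2b^2\hat I\,dv$ and $dv\le0$, so \eqref{eq:dH} holds.

On a horizontal arc, $u$ and $I$ are constant, $dv=dx$ and $ds=I\,dx$. Differentiating the two relations between $\hat u$ and $\hat I$ gives
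\[
d\hat I+x\,d\hat u=-m\,ds,\qquad d\hat u+b\,d\hat I=ds.
\]
Therefore
\[
d\hat u=\frac{1+bm}{1-bx}\,ds\ge0,\qquad d\hat I=-\frac{m+x}{1-bx}\,ds.
\]
Along the path $(x,\hat u,\hat I,b)$ we have $\omega_1=-m\,ds$ and $\omega_2=xm\,ds$. Let hats denote quantities evaluated on this path. Since $\hat I+xmI=I$, identity \eqref{eq:dPi} becomes
\[
d\Pi=-\big(\psi(\hat y)+b\psi'(\hat y)+\hat R\big)d\hat u-\big(\hat\beta+bm\hat\alpha+m\psi'(\hat y)\big)ds.
\]
The differential of the first term of $H$ is at most $\psi(\hat y+b)\,d\hat u+2bm\,ds$. We also have $-m\psi'(\hat y)\le2bm$ and, by \eqref{eq:smooth}, $-\hat\beta-bm\hat\alpha\le b^2m^2$. So the first two terms of $H$ contribute at most
\[
b^2d\hat u+(4bm+b^2m^2)\,ds.
\]
The last two terms contribute exactly $b^3d\hat I+2b^2(1-2xm-m^2)\,ds$. Adding, and using $b^2d\hat u+b^3d\hat I=b^2ds$, we obtain
\[
dH\le\big(3b^2+4bm(1-bx)-b^2m^2\big)ds\le(4bv-b^2)\,ds=\Psi(v)\,ds.\qedhere
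\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
Let $f(\lambda)=\E e^{i\lambda S}$, $\rho(\tau)=\E e^{i\tau hU}$ and $f_0(\lambda)=e^{-\lambda^2/2}(1-i\eps\kappa\lambda^3/6)$. By Esseen's smoothing inequality \cite[Chapter V]{Pet}, for every $T>1$ the error in the lemma is at most a constant times
\[
\int_{|\lambda|\le T/\eps}\frac{|f(\lambda)\rho(\eps\lambda)-f_0(\lambda)|}{|\lambda|}\,d\lambda+\frac\eps T.
\]
It suffices to show that the integral is $o(\eps)$ for each fixed $T$.

\emph{The range $|\lambda|\le1/(4\eps)$.} We have $f'(\lambda)=-\lambda\E e^{i\lambda S^*}$, so \eqref{eq:mirror} gives
\[
f'(\lambda)+\lambda f(\lambda)=-i\lambda^2\,\E[\xi^\dagger e^{i\lambda S^*}].
\]
By \eqref{eq:mom}, $\xi^\dagger/\eps$ is bounded in $L^p$, its mean tends to $\kappa/2$, and $\xi^*\to0$ in probability. Given $J$, the sum $S^\circ$ is independent of $(\xi^*,\xi^\dagger)$. It converges in law to $Z$ uniformly in $J$, by \eqref{eq:explicit} and because $\max_i\sigma_i\to0$. Hence $\E[\xi^\dagger e^{i\lambda S^*}]/\eps\to\kappa e^{-\lambda^2/2}/2$, boundedly. Solving the differential equation gives $f(\lambda)=f_0(\lambda)+o(\eps)$ for each $\lambda$.

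Next, $\sum_i\E|\xi_i|^3\le\eps$ by H\"older's inequality. So \cite[Chapter V, Lemma 1]{Pet} gives $|f(\lambda)-e^{-\lambda^2/2}|\le16\eps|\lambda|^3e^{-\lambda^2/3}$ in the present range. As $|1-\rho(\tau)|\le h^2\tau^2/24$, dominated convergence shows that this range contributes $o(\eps)$.

\emph{The range $1/4\le|\tau|\le T$, where $\tau=\eps\lambda$.} The term $f_0$ is negligible here. Given $(G_i,T_i)$, the characteristic function of $\xi_i$ has modulus at most $1-\frac14(1-T_i^2)(1-\cos\lambda G_i)$. Therefore
\[
|f(\tau/\eps)|\le e^{-\Lambda_j(\tau)/\eps^2},\qquad\Lambda_j(\tau)=\int\frac{1-\cos g\tau}{g^2}\,d\nu_j,
\]
where the integrand is $\tau^2/2$ at $g=0$. Define $\Lambda$ in the same way from $\nu$. Then $\Lambda_j\to\Lambda$ and $\Lambda_j''=\int\cos(g\tau)\,d\nu_j\to\Lambda''$, locally uniformly.

Suppose that $\Lambda(\tau_0)=0$ with $\tau_0\ne0$. Then $g$ is $\nu$-almost surely a positive integer multiple of $2\pi/|\tau_0|$, and so is $h$. Hence $\rho(\tau_0)=0$ and $\Lambda''(\tau_0)=1$. In particular $\Lambda$ has finitely many zeros in our range.

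For small $\eta$ and large $j$, we have $\Lambda_j''\ge1/2$ on $[\tau_0-\eta,\tau_0+\eta]$. Thus $\Lambda_j(\tau)\ge(\tau-\tau_j)^2/4$ on this interval, where $\tau_j$ minimizes $\Lambda_j$ over it. Since $|\rho|\le h\eta$ there,
\[
\int_{\tau_0-\eta}^{\tau_0+\eta}|f(\tau/\eps)\rho(\tau)|\,d\tau\le2\sqrt\pi\,h\eta\eps.
\]
Outside these intervals $\Lambda_j$ is eventually bounded below by a positive constant, and the contribution is $o(\eps)$. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:values}]
Let $M(t)=\E|2U+t|^p$ and $Y=|Z^2-1|/3$. For $0\le t\le1$ we have $M(t)=2^pD_p(t)/(p+1)$, so the quotient in \eqref{eq:main} equals
\[
\frac1{p+1}\,\frac{\E M(tY)}{M(t)}.
\]
This is $1/(p+1)$ at $t=0$. We show that $\E M(tY)\le M(t)$ when $p\le4$.

The function $M$ is even and convex, so $M(\lambda t)-M(0)\le\lambda(M(t)-M(0))$ for $0\le\lambda\le1$. For $\lambda\ge1$,
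\[
M''(\lambda t)=p(p-1)\lambda^{p-2}\,\E|2U/\lambda+t|^{p-2}\le\lambda^2M''(t).
\]
For $p\le3$ this holds because the density of $U/\lambda$ is at most $\lambda$ times that of $U$. For $3\le p\le4$ it holds because $|\cdot|^{p-2}$ is convex. Integrating twice gives $M(\lambda t)-M(0)\le\lambda^4(M(t)-M(0))$. The claim now follows from
\[
\E[Y\one_{Y\le1}]+\E Y^4=\frac43\big(\varphi(1)-\varphi(2)\big)+\frac{60}{81}<0.992.
\]

For large $p$, take $t=1$ for a lower bound, and use $D_p(t)\ge\max(2^{-p},t^p/2)$ for an upper bound. This gives
\[
\tfrac16\|Z^2-1\|_p\le A_p^{1/p}\le1+\tfrac162^{1/p}\|Z^2-1\|_p,
\]
and $\|Z^2-1\|_p\sim2p/e$ by Stirling's formula.
\end{proof}

\end{document}
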